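# Induced skew bracoids without a normal complement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martin-Lyons induces a skew bracoid from skew bracoids $(G,N)$ and $(S,M)$ when the stabiliser $S$ has a normal complement in $G$. We remove this hypothesis at the price of replacing $G$ by a split extension, and we show that some enlargement of $G$ is unavoidable. It follows that every finite skew bracoid comes from a finite skew brace and a strong left ideal. We determine exactly when this skew brace can be taken of soluble type, and when of nilpotent type. In particular, the quotients of the multiplicative groups of finite skew braces of soluble type are exactly the finite groups whose non-abelian composition factors are all $\mathrm{PSL}_2(7)$. We also prove that every finite soluble group is a retract of the multiplicative group of a finite brace. Over a Hilbertian field these results translate into statements about Hopf–Galois structures.

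## 1. Introduction

All groups are finite. An action of a group $G$ on a group $N$ is *affine* if
$$g\cdot x=\pi(g)\,\gamma_g(x),\qquad \pi(g)=g\cdot 1,\quad \gamma_g\in\operatorname{Aut}(N).$$
Then the *linear part* $\gamma$ is a homomorphism, and $\pi(gh)=\pi(g)\gamma_g(\pi(h))$.

A *skew bracoid* $(G,N)$ is a transitive affine action [MLT]. Its *type* is $N$, and its *stabiliser* is $S=\operatorname{Stab}_G(1)$. We call it *regular* if $S=1$. It is then a skew brace with additive group $N$ and multiplicative group $G$, and a brace if $N$ is abelian.

An *ideal* is a $\gamma(G)$-stable normal subgroup $I$ of $N$. It gives a skew bracoid $(G,N/I)$ with stabiliser $G_I=\pi^{-1}(I)$, and a skew bracoid $(G_I,I)$ with stabiliser $S$.

A *cover* of $(G,N)$ is a skew bracoid $(\tilde G,\tilde N)$ together with epimorphisms $\varphi:\tilde G\to G$ and $\psi:\tilde N\to N$ such that $\psi(g\cdot x)=\varphi(g)\cdot\psi(x)$. Covers can be composed. If the cover is regular, then $\ker\psi$ is a strong left ideal of a skew brace, and $(G,N)$ is equivalent to the quotient skew bracoid of [MLT, Proposition 2.4].

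Given a skew bracoid $(S,M)$, we say that a cover is *induced from* $(S,M)$ if $\varphi$ and some epimorphism $\varepsilon:\ker\psi\to M$ make $(\varphi^{-1}(S),\ker\psi)$ a cover of $(S,M)$.

### Previous results

**Induction.** Generalising Crespo, Rio and Vela [CRV], Martin-Lyons [ML, Theorem 3.1] proved the following. If $S$ has a normal complement in $G$, then every $(S,M)$ induces a cover $(G,N\times M)$. She deduced that $(G,N)$ has a regular cover under the same hypothesis [ML, Proposition 3.4]. Truman [Tr] later classified a family of semidirect products of skew braces that includes the construction of [CRV]. There too the multiplicative group is assumed to split.

**Soluble type.** A skew brace of nilpotent type has soluble multiplicative group [By15]. Damele [Da] extended this to types with nilpotent derived subgroup. Byott conjectured the same for soluble types and described the minimal counterexamples [By24]. Di Matteo, Ferrara and Trombetti [DFT] disproved the conjecture with one example, whose multiplicative group maps onto $\mathrm{PSL}_2(7)$.

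**Abelian type.** Cedó, Jespers and del Río [CJR] showed that every soluble group is a *subgroup* of the multiplicative group of a brace. Bachiller [Ba] showed that it need not be such a group itself.

### New results

**Theorem A.** Let $(G,N)$ be a skew bracoid with stabiliser $S$ and linear part $\gamma$, and put $n=|N|$. Let $(S,M)$ be a skew bracoid with stabiliser $S'$ and linear part $\theta$. In each of the following cases, $(G,N)$ has a cover $(\tilde G,\tilde N)$ induced from $(S,M)$, with stabiliser $\tilde S$, of the stated form.

1. With no further hypothesis:
$$\tilde N=M^n\wr N,\qquad \tilde G=M^{n^2}\rtimes G,\qquad \tilde S\cong M\rtimes_\theta S'.$$

2. Suppose that $\theta$ extends to a homomorphism $\theta:G\to\operatorname{Aut}(M)$. Let $I$ be an ideal of index $k$ such that the action of $S$ on $M$ extends to an affine action of $G_I$ with linear part $\theta$. (The ideal $I=1$ always qualifies.) Then
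$$\tilde N=M^k\rtimes N,\qquad \tilde G=M^{k-1}\rtimes G,\qquad \tilde S\cong S',$$
where $N$ permutes the $k$ factors as it permutes $N/I$.

3. Suppose that $\theta$ extends to $G$, that $N$ and $M$ are elementary abelian $p$-groups, and that $p\nmid|\gamma(S)|$. Then
$$\tilde N=N\times V,\qquad \tilde G=W\rtimes G,\qquad \tilde S\cong S',$$
with $V$ and $W$ elementary abelian $p$-groups.

In each case $\varphi$ and $\psi$ are the projections, and $\varphi|_{\tilde S}$ is the natural map onto $S'$.

If $S$ has a normal complement, then $G$ acts on $M$ through the retraction $G\to S$. We may then take $I=N$ in part 2, and **the case $k=1$ is exactly Martin-Lyons's theorem**.

Let $\mathcal X$ be the class of groups all of whose non-abelian composition factors are isomorphic to $\mathrm{PSL}_2(7)$. Call an epimorphism an *abelian tower* if it is a composite of split epimorphisms with abelian kernels. An abelian tower splits.

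**Theorem B.** Let $(G,N)$ be a skew bracoid with stabiliser $S$.

1. It has a regular cover, with additive group $S\wr N$ and multiplicative group $S^{|N|-1}\rtimes G$.
2. It has a regular cover of soluble type if and only if $N$ is soluble and $G\in\mathcal X$.
3. It has a regular cover of nilpotent type if and only if $N$ is nilpotent and $G$ is soluble.
4. If $G$ is soluble, $S\trianglelefteq G$, and $N$ is abelian of squarefree exponent, then it has a regular cover of abelian type.

In parts 2–4, $\varphi$ can be taken to be an abelian tower.

Taking $N=1$ gives the following.

**Corollary C.** A group is a quotient of the multiplicative group of a finite skew brace of soluble type if and only if it lies in $\mathcal X$. It is a quotient of the multiplicative group of a finite brace if and only if it is soluble. In both statements "quotient" may be replaced by "retract".

Thus Corollary C gives the exact extent, up to quotients, to which Byott's conjecture fails. For example, $\mathrm{PGL}_2(7)$ and $\mathrm{SL}_2(7)$ occur as quotients, while $A_5$ is never even a section.

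**Theorem D.** Let $K$ be a Hilbertian field, for example a number field. Let $L/K$ be finite and separable, and let $G$ be the Galois group of its normal closure.

1. Every Hopf–Galois structure on $L/K$, of type $N$ say, is a quotient of a Hopf–Galois structure on a finite Galois extension $F/K$. The latter structure can be chosen of soluble type if and only if $N$ is soluble and $G\in\mathcal X$. It can be chosen of nilpotent type if and only if $N$ is nilpotent and $G$ is soluble.
2. The field $L$ lies in a finite Galois extension of $K$ admitting a Hopf–Galois structure of abelian type if and only if $G$ is soluble. The same holds for soluble type if and only if $G\in\mathcal X$.

**Sources of the methods.** The proof of A(2) combines the cocycle of Shapiro's lemma with the two-sided action attached to a pair of homomorphisms, as in [BC]. For one particular skew bracoid, Shapiro cocycles and the subgroup of functions vanishing at the identity are already used in [DFT]. Parts A(2) and B(1) are the general form of that construction. To my knowledge Theorems A, B and D and Corollary C are new, apart from the special cases noted above. The "only if" direction of B(2) relies on theorems of Guralnick and Byott, and hence on the classification of finite simple groups. None of the constructions does.

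## 2. Proof of Theorem A

Write the action on $M$ as $u\cdot m=\tau(u)\theta_u(m)$. We begin with part 2.

### Part 2

Put $\bar N=N/I$ and $\Gamma=N\rtimes_\gamma G$. The group $\Gamma$ acts on the set $\bar N$ by $(x,g)y=x\gamma_g(y)$. It acts by automorphisms on $V=\operatorname{Map}(\bar N,M)\cong M^k$ by
$$({}^zv)(y)=\theta_g\big(v(z^{-1}y)\big),\qquad z=(x,g).$$

The maps $i(g)=(\pi(g),g)$ and $j(g)=(1,g)$ are homomorphisms $G\to\Gamma$, and they agree on $S$. On $\bar N$, the element $i(g)$ acts as $y\mapsto g\cdot y$, while $j(g)$ fixes $1$. Hence the kernel $B\cong M^{k-1}$ of the evaluation map
$$\varepsilon:V\to M,\qquad \varepsilon(v)=v(1),$$
is $j(G)$-invariant. Set $\tilde G=B\rtimes G$, with $G$ acting through $j$, and set $\tilde N=V\rtimes N$.

For $y\in\bar N$ choose $t_y\in G$ with $t_y\cdot1=y$, taking $t_1=1$. Define $c:G\to V$ by
$$c(g)(y)=\theta_{t_y}\big(\tau(t_y^{-1}g\,t_{g^{-1}\cdot y})\big).$$
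The argument of $\tau$ lies in $G_I$, so this makes sense.

Given $g,h\in G$ and $y\in\bar N$, put $y'=g^{-1}\cdot y$, $u=t_y^{-1}gt_{y'}$ and $u'=t_{y'}^{-1}ht_{h^{-1}\cdot y'}$. Since $\tau(uu')=\tau(u)\theta_u(\tau(u'))$ and $t_yu=gt_{y'}$, we get $c(gh)(y)=c(g)(y)\,\theta_g(c(h)(y'))$. Thus
$$c(gh)=c(g)\;{}^{i(g)}c(h),\qquad \varepsilon(c(s))=\tau(s)\quad(s\in S).\tag{2.1}$$

By (2.1), both of the maps
$$f_1(bg)=c(g)\,i(g),\qquad f_2(bg)=b\,j(g)\qquad(b\in B,\ g\in G)$$
are homomorphisms $\tilde G\to V\rtimes\Gamma$. They agree modulo the normal subgroup $\tilde N$. So
$$a\cdot t=f_1(a)\,t\,f_2(a)^{-1}$$
defines an action of $\tilde G$ on $\tilde N$. It is affine, with linear part given by conjugation by $f_2(a)$. Since $i(g)\,x\,j(g)^{-1}=g\cdot x$ for $x\in N$, the projection $\psi:\tilde N\to N$ is equivariant.

For $s\in S$, $b\in B$ and $v\in V$ we have
$$(bs)\cdot v=c(s)\;{}^{j(s)}v\;b^{-1}.$$
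Applying $\varepsilon$ gives $\varepsilon((bs)\cdot v)=s\cdot\varepsilon(v)$.

Because $\tau(S)=M$ and $B=\ker\varepsilon$, the elements $(bs)\cdot1=c(s)b^{-1}$ exhaust $V=\ker\psi$. As $G$ is transitive on $N$, it follows that $\tilde G$ is transitive on $\tilde N$. So we have a cover induced from $(S,M)$.

An element of $\tilde S$ must lie over $S$. It therefore has the form $bs$ with $b=c(s)$, and $c(s)\in B$ holds exactly when $s\in S'$. Thus $\varphi$ maps $\tilde S$ isomorphically onto $S'$. ∎

### Part 1

Let
$$C=\{v:G\to M \mid v(sg)=\theta_s(v(g))\text{ for all }s\in S,\ g\in G\}\cong M^n,$$
with $G$ acting by $({}^gv)(y)=v(yg)$. Then $C=C_0\times C_1$, where $C_0$ consists of the functions trivial outside $S$ and $C_1$ consists of those trivial on $S$. Both factors are $S$-invariant. Evaluation at $1$ identifies $C_0$ with $M$, with $S$ acting through $\theta$.

Let $G_1=C\rtimes G$ act on $N$ through $G$. This is a cover of $(G,N)$ with stabiliser $S_1=C\rtimes S$. Let $S_1$ act on $C=M\times C_1$ by
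$$(a_0a_1s)\cdot(m,v)=(s\cdot m,\ a_1\,{}^sv)\qquad(a_0\in C_0,\ a_1\in C_1,\ s\in S).$$
This is the product of the given action of $S_1/C=S$ on $M$ and the natural action of $S_1/C_0=C_1\rtimes S$ on $C_1$. It is affine and transitive, with stabiliser $C_0\rtimes S'$. Its linear part is the restriction of $G_1\to G\to\operatorname{Aut}(C)$.

Part 2 with $I=1$ therefore applies to $(G_1,N)$ and $(S_1,C)$. It gives
$$\tilde N=C\wr N,\qquad \tilde G=C^{n-1}\rtimes(C\rtimes G),\qquad \tilde S\cong C_0\rtimes S'.$$
The subgroup $C$ of $G_1$ acts trivially on $C^{n-1}$, so $\tilde G=C^n\rtimes G$. The projection $C\to M$ is equivariant, so the cover is induced from $(S,M)$. ∎

### Part 3

Write $N=\mathbb F_p^r$ and $M$ additively. We replace the functions on $N$ used in part 2 by *non-commutative* polynomials.

Let $A=\mathbb F_p\langle X_1,\dots,X_r\rangle$ be the free associative algebra, and let $A_d$ be its subspace of elements of degree at most $d$. Identify $A_1$ with the space of affine functions on $N$. The action $(g\ell)(x)=\ell(g^{-1}\cdot x)$ on $A_1$ extends to an action of $G$ on $A$ by algebra automorphisms, and this action preserves each $A_d$. Evaluation at $x\in N$ is an algebra homomorphism $q\mapsto q(x)$, and $(gq)(g\cdot x)=q(x)$.

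Let $G$ act on the dual space $N^*$ by $\lambda\mapsto\lambda\gamma_g^{-1}$, and on $M$ by $\theta$. Put $d=r(p-1)+1$ and define $G$-modules
$$V=A_d\otimes M,\qquad W=N^*\otimes A_{d-1}\otimes M.$$
For $\lambda\in N^*$ and $x\in N$, let $\lambda_x\in A_1$ be the function $y\mapsto\lambda(y-x)$. Define linear maps $D_x:W\to V$ and $\varepsilon_x:V\to M$ by
$$D_x(\lambda\otimes q\otimes m)=\lambda_xq\otimes m,\qquad \varepsilon_x(q\otimes m)=q(x)m.$$
They have three properties.

* **(a)** The sequence $0\to W\xrightarrow{D_0}V\xrightarrow{\varepsilon_0}M\to0$ is exact. Indeed, each element of $A_d$ is uniquely of the form $a+\sum_l X_lq_l$ with $a\in\mathbb F_p$ and $q_l\in A_{d-1}$. This is where non-commutativity is used.
* **(b)** We have $gD_x(w)=D_{g\cdot x}(gw)$, because $g\lambda_x=(\lambda\gamma_g^{-1})_{g\cdot x}$.
* **(c)** For fixed $w$, the map $x\mapsto D_x(w)$ is a constant plus a linear map.

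The element $\prod_l(1-X_l^{p-1})\in A_d$ takes the value $1$ at $0$ and the value $0$ elsewhere. The group $S$ fixes $0$ and acts on $A$ through the $p'$-group $\gamma(S)$. Averaging over $\gamma(S)$ gives an $S$-invariant element $e\in A_d$ with the same values.

For $y=g\cdot0$ put $e_y=ge$. This is well defined, and it satisfies $ge_y=e_{g\cdot y}$ and $e_y(x)=\delta_{xy}$. Hence the map
$$\operatorname{Map}(N,M)\to V,\qquad v\mapsto\sum_y e_y\otimes v(y),$$
is $G$-equivariant, where $G$ acts on $\operatorname{Map}(N,M)$ through $i$ as in part 2. Its composite with $\varepsilon_0$ is $v\mapsto v(0)$. Applying it to the cocycle in (2.1), with $I=1$, gives $c':G\to V$ with
$$c'(gh)=c'(g)+gc'(h),\qquad \varepsilon_0(c'(s))=\tau(s)\quad(s\in S).$$

Let $G$ and $W$ act on $N\times V$ by
$$g\cdot(x,v)=(g\cdot x,\ c'(g)+gv),\qquad w\cdot(x,v)=(x,\ v+D_x(w)).$$
By (b) these combine to an action of $W\rtimes G$, and by (c) this action is affine. The projection to $N$ is equivariant. For $s\in S$ we have
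$$(ws)\cdot(0,v)=(0,\ c'(s)+sv+D_0(w)).$$

By (a), $\varepsilon_0$ is equivariant on $0\times V$. Since $\tau(S)=M$, property (a) also shows that $W\rtimes S$ is transitive on $0\times V$. Hence $W\rtimes G$ is transitive on $N\times V$. Finally, the equation $c'(s)+D_0(w)=0$ has a solution $w$ exactly when $s\in S'$, and the solution is then unique. So $\varphi$ maps $\tilde S$ isomorphically onto $S'$. ∎

### The group $G$ must be enlarged in general

The group $G=\mathrm{GL}_3(2)\cong\mathrm{PSL}_2(7)$ has a transitive affine action on $N=\mathbb F_2^3$. Its linear part is the natural one, and its stabiliser is $S=C_7\rtimes C_3$ (see [By24] or [DFT, §2]). Let $S$ act on $M=S/C_7$ by translations. We claim that no cover with $\tilde G=G$ is induced from $(S,M)$.

In such a cover, $J=\ker\psi$ would have order $3$ or $21$. Factoring out its Sylow $7$-subgroup, which is an ideal, we may assume $|J|=3$. The centraliser of $J$ in $\tilde N$ is an ideal of index at most $2$ containing $J$. Since $N$ is irreducible, this centraliser is $\tilde N$. Thus $\tilde N\cong C_3\times C_2^3$. Factoring out the Sylow $2$-subgroup gives a transitive action of the simple group $G$ on three points, which is impossible.

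## 3. Proof of Theorem B

### 3.1 Part 1

Let $S$ act on $M=S$ by left translations. Then $\theta$ is trivial and $S'=1$. Apply A(2) with $I=1$. ∎

### 3.2 Two lemmas

**Lemma 1.** Let $(G,N)$ be a skew bracoid with stabiliser $S$. Let $S=S_0\ge\dots\ge S_t$ be subgroups, and for $l<t$ let $(S_l,M_l)$ be a skew bracoid of abelian type with stabiliser $S_{l+1}$. Then $(G,N)$ has a cover with stabiliser
$$(M_0\times\dots\times M_{t-1})\rtimes S_t,$$
where $S_t$ acts through the linear parts and $\varphi$ restricts to the projection onto $S_t$. Moreover $\varphi$ is an abelian tower and $\ker\psi$ is soluble. If all the $M_l$ are $p$-groups, then so are $\ker\varphi$ and $\ker\psi$.

*Proof.* Suppose inductively that we have such a cover with stabiliser $R\rtimes S_l$, where $R=M_0\times\dots\times M_{l-1}$. Let this stabiliser act on $M_l$ through $S_l$, and apply A(1). The new stabiliser is
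$$M_l\rtimes(R\rtimes S_{l+1})=(R\times M_l)\rtimes S_{l+1}.$$
Both new kernels are direct powers of $M_l$, and the new $\varphi$ splits. ∎

**Lemma 2.** Let $(G,N)$ be a skew bracoid in which $G$ acts faithfully and $N$ is an irreducible $\mathbb F_p\gamma(G)$-module. Let $J$ be a minimal normal subgroup of $G$. Then $p$ divides $|J|$. If $J$ is abelian, then it is the group of all translations, and $G=J\rtimes S$.

*Proof.* The orbits of $J$ have a common length. This length divides $|N|$, and it exceeds $1$ by faithfulness. So $p$ divides $|J|$.

If $J$ is abelian, it is therefore a $p$-group. The fixed vectors of $\gamma(J)$ then form a non-zero submodule, so $\gamma(J)=1$. Thus $J$ consists of the translations by a non-zero submodule, which must be $N$. ∎

### 3.3 Part 2: soluble type

The class $\mathcal X$ is closed under quotients and extensions. It is also closed under subgroups, because every proper subgroup of $\mathrm{PSL}_2(7)$ is soluble.

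**Sufficiency.** Suppose that $N$ is soluble and $G\in\mathcal X$. A non-trivial group in $\mathcal X$ maps onto some $C_p$ or onto $\mathrm{GL}_3(2)$. It therefore has a transitive affine action on $C_p$ or on $\mathbb F_2^3$. Applying this repeatedly, starting from $S$, we obtain a chain as in Lemma 1 with $S_t=1$.

Lemma 1 gives a cover $(G',N')$ with $N'$ soluble and with abelian stabiliser $R$. By part 1, this has a regular cover with additive group $R\wr N'$, which is soluble, and multiplicative group $R^{|N'|-1}\rtimes G'$. The composite map to $G$ is an abelian tower.

**Necessity.** We use two published results.

> **Guralnick [Gu, Theorem 1].** If a non-abelian simple group $T$ has a proper subgroup $H$ of prime-power index, then $(T,H)$ is one of the following: $(A_m,A_{m-1})$; $\mathrm{PSL}_d(q)$ with the stabiliser of a line or hyperplane; $(\mathrm{PSL}_2(11),A_5)$; $(M_{23},M_{22})$; $(M_{11},M_{10})$; $(\mathrm{PSU}_4(2),2^4{:}A_5)$.

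> **Byott [By24].** Let $N$ be soluble, and let $G\le\operatorname{Hol}(N)$ be transitive and insoluble with soluble point stabilisers. Suppose that the pair is irreducible, that is, $N$ has no proper non-trivial ideal. Then $G\in\mathcal X$.

In Guralnick's list $H$ is always maximal in $T$. Moreover, *if $H\in\mathcal X$, then $H$ is soluble.* Indeed, $H$ could have a composition factor $\mathrm{PSL}_2(7)$ only for $(d,q)=(3,7)$ or $(4,2)$. The indices would then be $57$ and $15$, which are not prime powers.

Necessity follows by applying the next proposition to a regular cover.

**Proposition 3.** If $(G,N)$ is a skew bracoid with $N$ soluble and with stabiliser $S\in\mathcal X$, then $G\in\mathcal X$.

*Proof.* Take a counterexample with $|G|+|N|$ minimal. Clearly $N\neq1$.

If $I$ is a proper non-trivial ideal, then minimality applied to $(G_I,I)$ and then to $(G,N/I)$ gives $G\in\mathcal X$. So there is no such ideal, and $N$ is an irreducible $\mathbb F_p\gamma(G)$-module for some prime $p$.

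The kernel of the action lies in $S$, so it belongs to $\mathcal X$. By minimality it is trivial. Minimality also shows that every proper transitive subgroup of $G$ lies in $\mathcal X$. Let $P$ be a Sylow $p$-subgroup of $G$. It is transitive, because $|G:S|$ is a power of $p$.

Let $J$ be a minimal normal subgroup of $G$. If $J$ were abelian, Lemma 2 would give $G=J\rtimes S\in\mathcal X$. So $J=T_1\times\dots\times T_m$, where the $T_l$ are isomorphic non-abelian simple groups of order divisible by $p$.

The subgroup $N_G(P\cap J)$ is proper and contains $P$, so it lies in $\mathcal X$. By the Frattini argument it maps onto $G/J$. Hence $G/J\in\mathcal X$, and so $T_l\notin\mathcal X$. The transitive subgroup $JP$ is then not in $\mathcal X$, which forces $G=JP$.

Put $H_l=S\cap T_l$. Since $T_l$ is subnormal in $G$, the index $|T_l:H_l|$ divides $|G:S|$. Since $H_l\in\mathcal X$, it is a proper subgroup of $T_l$. By Guralnick's theorem, $H_l$ is soluble and maximal in $T_l$, hence self-normalising in $T_l$. The projection of $S\cap J$ to $T_l$ normalises $H_l$. Therefore $S\cap J=H_1\times\dots\times H_m$ is soluble.

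As $S/(S\cap J)$ is a $p$-group, $S$ is soluble. Byott's theorem now gives $G\in\mathcal X$, a contradiction. ∎

### 3.4 Part 3: nilpotent type

Necessity holds because a skew brace of nilpotent type has soluble multiplicative group [By15, Theorem 1]. We prove sufficiency one prime at a time.

Fix a prime $p$ and a $p'$-group $Q$. Suppose that $Q$ acts by automorphisms on a soluble group $H$. Let $[H]$ be the direct sum of those factors of a $Q$-composition series of $H$ that are $p$-groups. By the Jordan–Hölder theorem, this $\mathbb F_pQ$-module is well defined up to isomorphism and is additive in $Q$-equivariant extensions. By Maschke's theorem, $[M]\cong M$ for every $\mathbb F_pQ$-module $M$.

**Lemma 4.** Let $(H,M)$ be a skew bracoid with $H$ soluble and $M$ a $p$-group. Let $Q$ be a $p'$-subgroup of its stabiliser $H_0$. Then
$$[H]\cong[H_0]\oplus[M],$$
where $Q$ acts on $H$ and $H_0$ by conjugation and on $M$ through the linear part.

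*Proof.* Use induction on $|M|$, the case $M=1$ being trivial. If there is a proper non-trivial ideal $I$, combine the statements for $(H,M/I)$ and $(H_I,I)$.

Otherwise $M$ is an irreducible module. Let $Z$ be the kernel of the action. Lemma 2 gives $H/Z=M\rtimes(H_0/Z)$, and conjugation by $Q$ on the translations is the linear action. So $[H]\cong[Z]\oplus[M]\oplus[H_0/Z]\cong[M]\oplus[H_0]$. ∎

**Lemma 5.** Let $(G,N)$ be a skew bracoid with $G$ soluble and $N$ a $p$-group. Then it has a cover in which $\tilde N$ and $\ker\varphi$ are $p$-groups, $\varphi$ is an abelian tower, and the stabiliser is a $p'$-group.

*Proof.* Let $Q$ be a Hall $p'$-subgroup of $S$. Choose a chain $S=S_0>\dots>S_t=Q$ with each term maximal in the preceding one. Primitive soluble permutation groups are affine. So there are skew bracoids $(S_l,M_l)$ with stabiliser $S_{l+1}$ and with $M_l$ an elementary abelian $p$-group.

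Lemma 1 gives a cover $(G',N')$ with stabiliser $R\rtimes Q$, where $R=\bigoplus_l M_l$ maps trivially to $G$. Since $[Q]=0$, repeated use of Lemma 4 gives $[S]\cong R$. Applying Lemma 4 to $(G,N)$ then gives
$$[G]\cong R\oplus[N].\tag{3.1}$$

Both $[G]$ and $[N]$ are restrictions to $Q$ of $\mathbb F_pG$-modules. For $[G]$, take the direct sum $Y_G$ of the $p$-factors of a chief series of $G$. For $[N]$, take the direct sum $Y_N$ of the factors of the Frattini series of $N$, with $G$ acting through $\gamma$.

Let $G''=Y_N\rtimes G'$, where $G'$ acts on $Y_N$ through $G$. Let $G''$ act on $N'$ through $G'$. By (3.1), the stabiliser of this action is
$$(Y_N\oplus R)\rtimes Q\cong Y_G\rtimes Q.$$
This group acts affinely and transitively on $Y_G$, with stabiliser $Q$. The linear part of that action is the restriction of $G''\to G\to\mathrm{GL}(Y_G)$.

Now A(2) with $I=1$ gives a cover with additive group $Y_G\wr N'$ and stabiliser isomorphic to $Q$. At every step the kernels are abelian $p$-groups and $\varphi$ splits. ∎

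Now let $N$ be nilpotent and $G$ soluble. For each prime $p$ dividing $|G|$, regard the Sylow subgroup $N_p$ as a quotient of $N$. Lemma 5 gives a cover $(W_p\rtimes G,\tilde N_p)$ of $(G,N_p)$, with $W_p$ and $\tilde N_p$ both $p$-groups. Its stabiliser is a $p'$-group, so $|\tilde N_p|=|W_p|\,|G|_p$.

The group $\tilde G=(\prod_pW_p)\rtimes G$ acts affinely on the nilpotent group $\tilde N=\prod_p\tilde N_p$, and the map $\tilde N\to N$ is equivariant. The action is transitive on each factor, and the factors have coprime orders, so it is transitive on $\tilde N$. Since $|\tilde G|=|\tilde N|$, it is regular.

Finally, $\tilde G\to G$ is a fibre product of abelian towers. A pull-back of a split epimorphism with abelian kernel is again one, so $\tilde G\to G$ is an abelian tower. ∎

### 3.5 Part 4: abelian type

Use induction on $|S|$, the case $S=1$ being trivial. Since $S$ is normal, it acts trivially on $N$. Choose $S'\trianglelefteq G$ such that $M=S/S'$ is a chief factor of $G$. It is an elementary abelian $p$-group for some prime $p$. Put $\bar G=G/S'$ and write $N=N_p\times N_{p'}$.

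Let $U$ be the stabiliser of $(\bar G,N_p)$. It contains $M$ with index $|N_{p'}|$. By the Schur–Zassenhaus theorem, $U=M\rtimes Q$ with $|Q|=|N_{p'}|$.

Thus $U$ acts affinely and transitively on $M$, with stabiliser $Q$. The linear part is conjugation, which extends to $\bar G$. Moreover $U$ acts on $N_p$ through the $p'$-group $U/M$. So A(3) gives a cover $(W\rtimes\bar G,\ N_p\times V)$ of $(\bar G,N_p)$ with stabiliser isomorphic to $Q$.

Let $W\rtimes\bar G$ also act on $N_{p'}$ through $\bar G$. It is transitive on $N_p\times V$ and on $N_{p'}$, which have coprime orders. It is therefore transitive on $N\times V$. Its order is $|N_p\times V|\,|Q|=|N\times V|$, so it is regular.

Inflating to $W\rtimes G$, we obtain a cover $(W\rtimes G,\ N\times V)$ of $(G,N)$ whose stabiliser is the normal subgroup $S'$. This cover satisfies the hypotheses of part 4, and $|S'|<|S|$. The induction hypothesis completes the proof. ∎

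## 4. Proof of Theorem D

We use the correspondence of [GP], in the form given in [MLT, Section 5]. Let $F/K$ be any finite Galois extension containing $L$. The Hopf–Galois structures of type $N$ on $L/K$ correspond to the skew bracoids $(\operatorname{Gal}(F/K),N)$ with stabiliser $\operatorname{Gal}(F/L)$, with $N$ identified with the coset space. Ideals correspond to normal Hopf subalgebras, and quotient skew bracoids correspond to the quotient structures on the fixed fields.

Let $E$ be the normal closure of $L/K$, so that $G=\operatorname{Gal}(E/K)$. Call an epimorphism $\varphi:\tilde G\to G$ *realisable* if it is isomorphic, over $G$, to the restriction map $\operatorname{Gal}(F/K)\to G$ for some Galois extension $F/K$ containing $E$.

By the correspondence, the structure given by $(G,N)$ is a quotient of a structure of type $\tilde N$ on a finite Galois extension exactly when $(G,N)$ has a regular cover $(\tilde G,\tilde N)$ with $\varphi$ realisable. Part 2 of the theorem is the same question for the skew bracoid $(G,1)$. So all the "only if" statements follow from Theorem B.

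Over a Hilbertian field, every finite split embedding problem with abelian kernel has a proper solution (Ikeda's theorem; see [FJ, §16.4]). Hence abelian towers are realisable. Together with B(2)–(4), this proves all the "if" statements about soluble, nilpotent and abelian type.

It remains to give an arbitrary $(G,N)$ a regular cover with $\varphi$ realisable. Let $M=\operatorname{Sym}(S)$, and embed $S$ in $M$ by left translations. Let $C\le M$ be the stabiliser of $1\in S$.

Let $G\times C$ act on $N$ through $G$. Its stabiliser $S\times C$ acts regularly on $M$ by $(s,a)\cdot\mu=s\mu a^{-1}$. The linear part is conjugation by $a$, which extends to $G\times C$. By A(2), there is a regular cover with
$$\tilde G=M^{N\setminus\{1\}}\rtimes(G\times C).$$
Here $G$ permutes the coordinates through $\gamma$, and $a\in C$ acts as conjugation by the constant tuple $\underline a$.

The elements $\underline a^{-1}a$ form a copy of $C$ centralising $M^{N\setminus\{1\}}\rtimes G$. Hence there is an isomorphism over $G$
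$$\tilde G\cong\Big(\prod_{x\in N}\operatorname{Sym}(m_x)\Big)\rtimes G,\qquad m_1=|S|-1,\quad m_x=|S|\ \ (x\ne1),$$
in which $G$ only permutes the factors.

This group acts faithfully on the rational function field $E(T)=E(T_{x,l}:x\in N,\ 1\le l\le m_x)$. The factor $\operatorname{Sym}(m_x)$ permutes the variables $T_{x,l}$. An element $g\in G$ acts naturally on $E$ and sends $T_{x,l}$ to $T_{\gamma_g(x),l}$.

The fixed field of $\prod_x\operatorname{Sym}(m_x)$ is generated over $E$ by the elementary symmetric functions in each block of variables. These functions are algebraically independent and are permuted by $G$. By Galois descent for vector spaces, their $E$-span has a basis $y=(y_1,y_2,\dots)$ of $G$-fixed elements. Hence $E(T)^{\tilde G}=K(y)$, a rational function field over $K$.

So $E(T)/K(y)$ is Galois with group $\tilde G$, and restriction to $E$ is $\varphi$. Since $K$ is Hilbertian, this solution of the embedding problem specialises to a proper solution over $K$ [FJ, §16.4]. Thus $\varphi$ is realisable. ∎

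## 5. A remaining question

Theorem B is a complete criterion for arbitrary, soluble and nilpotent type, but only a sufficient condition for abelian type. I do not know whether every skew bracoid with $G$ soluble and $N$ abelian has a regular cover of abelian type.
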